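\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\huge Dynamical String Tension Theories with arbitrarily many tensions: general solution, exact backgrounds and scale invariance restoration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the modified measure formalism each string has a tension $e\phi+T_i$, where $\phi$ is a bulk scalar and $T_i$ is an integration constant of that string. Conformally invariant backgrounds with varying $\phi$ have been known only for two values of $T_i$, with trivial dilaton and antisymmetric tensor. We treat three or more values, keeping both fields and assuming no symmetry. At one loop, conformal invariance for three tensions implies it for all tensions. Every solution with varying $\phi$ is a wave in which $d\phi$ is null and covariantly constant in the Einstein frame. The antisymmetric tensor is indispensable and its strength is fixed by $d\phi$, while the dilaton may be constant. We give a family of these solutions, containing arbitrary functions, which is exact to all orders in the slope for all tensions at once. One member is geodesically complete for every $T_i>0$ and interpolates between broken and restored target space scale invariance. The known bounces, walls and braneworlds cannot accommodate a third tension. For two tensions, a cosmology with compact slices or a homogeneous dilaton must have no flux, a constant dilaton and the Milne form, and it bounces only if one tension is negative.
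\end{abstract}

\section{Introduction}

The tension of a string is usually a parameter of its action. It becomes an integration constant when the world sheet is given a modified measure and an auxiliary gauge field \cite{measure}; a related mechanism is found in \cite{Townsend}. Different strings can then have different tensions, and a bulk scalar $\phi$ can make each tension depend on position \cite{Ansoldi}.

Guendelman \cite{G} observed that quantum conformal invariance constrains $\phi$ once two kinds of strings share a region. With a constant dilaton and no antisymmetric tensor, he found two-tension solutions describing a bounce, a wall and a braneworld. He also interpreted infinite tension as the restoration of target space scale invariance. For three tensions he suggested that a varying $\phi$ would require the dilaton and the antisymmetric tensor, and left the problem open. The question matters because nothing restricts an integration constant to two values, and later applications to dark matter invoke many \cite{dark}. To our knowledge, the solutions of the conformal invariance conditions with varying $\phi$ in the subsequent work \cite{brane,dark} all have two tensions, a constant dilaton and no flux. Here we settle the problem for any number of tensions from three on.

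The closest geometric results are Brinkmann's classification of conformally related Einstein metrics \cite{Brinkmann} and its extensions to conformal changes preserving the Ricci tensor \cite{KR} or a gradient soliton structure \cite{JW}. They do not include a three form, which turns out to be essential here. That plane fronted waves can be exact backgrounds for a single kind of string is also well known \cite{waves,KT}, and we use the method of those papers for the higher loops.

Section 2 recalls the model. In Section 3 we show that three tensions impose the same conditions as infinitely many, and we find the general form of the solution. In Section 4 we obtain solutions valid to all orders in the slope. Section 5 derives the consequences for braneworlds and for the restoration of scale invariance. In Section 6 we return to two tensions and prove a uniqueness statement for the cosmology of \cite{G} in the presence of the dilaton and the antisymmetric tensor. Section 7 reviews the results and their limits.

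\section{The Modified Measure String and the equations for the background fields}

Let $\mathcal M=\frac12\epsilon_{IJ}\epsilon^{ab}\partial_a\varphi^I\partial_b\varphi^J$ be the measure built from two world sheet scalars, and let $\mathcal F_{ab}$ be the strength of a world sheet gauge field. Up to a boundary term the action is \cite{measure,Ansoldi}
\begin{equation}
S=-\frac12\int d^2\sigma\,\mathcal M\,\gamma^{ab}\partial_aX^\mu\partial_bX^\nu g_{\mu\nu}
+\frac12\int d^2\sigma\Big(\frac{\mathcal M}{\sqrt{-\gamma}}-e\phi\Big)\epsilon^{ab}\mathcal F_{ab}.
\end{equation}
The gauge field equation gives $\mathcal M/\sqrt{-\gamma}=e\phi+T_i$. We write
\begin{equation}
\tau=e\phi,\qquad f_i=\tau+T_i,\qquad n=D-2 .
\end{equation}

We adopt the quantization prescription of \cite{G}. The string $i$ is an ordinary sigma model with the string metric
\begin{equation}
G^i_{\mu\nu}=f_i\,g_{\mu\nu},
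\end{equation}
and with an antisymmetric tensor $B$ and a dilaton $\Phi$ that are common to all strings. The metric $g$ is called the universal metric. The slope $\alpha'$ serves only to count loops. Target space scale transformations act as $g\to\omega g$, $\tau\to\omega^{-1}\tau$, and the constants $T_i$ break this symmetry spontaneously.

Put $H=dB$ and $H^2_{\mu\nu}=H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}$, and let $H^2$ be the trace of this tensor. The one loop conditions for conformal invariance are \cite{CFMP}
\begin{align}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi-\tfrac14H^2_{\mu\nu}&=0,\label{bG}\\
\nabla^\mu\big(e^{-2\Phi}H_{\mu\nu\rho}\big)&=0,\label{bB}\\
c-\tfrac12\Box\Phi+(\partial\Phi)^2-\tfrac1{24}H^2&=0.\label{bP}
\end{align}
They are evaluated with $G^i$ and imposed wherever $f_i\neq0$. For the bosonic string $c=(D-26)/6\alpha'$.

Throughout, the fields are smooth, space time is connected, and $g$ has signature $(-,+,\dots,+)$. Tensions may have either sign. We take $D\geq4$ and $D\neq6$, which includes $D=26$ and $D=10$.

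\section{Conformal invariance for three tensions implies conformal invariance for all tensions}

\subsection{How the equations depend on the tension}

For $G=\pm e^{2w}g$ we have the standard formulas
\begin{align}
R_{\mu\nu}[G]&=R_{\mu\nu}-n(\nabla_\mu\nabla_\nu w-\partial_\mu w\,\partial_\nu w)-\big(\Box w+n(\partial w)^2\big)g_{\mu\nu},\label{c1}\\
\nabla^G_\mu\nabla^G_\nu\Phi&=\nabla_\mu\nabla_\nu\Phi-\partial_\mu w\,\partial_\nu\Phi-\partial_\nu w\,\partial_\mu\Phi+(\partial w\cdot\partial\Phi)\,g_{\mu\nu},\label{c2}\\
\nabla_G^\mu H_{\mu\nu\rho}&=\pm e^{-2w}\big(\nabla^\mu H_{\mu\nu\rho}+(n-4)\,\partial^\mu w\,H_{\mu\nu\rho}\big).\label{c3}
\end{align}
Take $f=\tau+T$, $w=\frac12\ln|f|$ and $k_\mu=\partial_\mu\tau$. Then
\[
\partial_\mu w=\frac{k_\mu}{2f},\qquad
\nabla_\mu\nabla_\nu w=\frac{\nabla_\mu k_\nu}{2f}-\frac{k_\mu k_\nu}{2f^2}.
\]
With all derivatives and contractions now taken with $g$, equations (\ref{bG})--(\ref{bP}) become
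\begin{align}
A^{(0)}_{\mu\nu}-\frac1fA^{(1)}_{\mu\nu}+\frac1{4f^2}A^{(2)}_{\mu\nu}&=0,\label{pG}\\
\nabla^\mu\big(e^{-2\Phi}H_{\mu\nu\rho}\big)+\frac{n-4}{2f}\,e^{-2\Phi}k^\mu H_{\mu\nu\rho}&=0,\label{pB}\\
c+\frac1f\Big((\partial\Phi)^2-\frac12\Box\Phi\Big)-\frac{n}{4f^2}\,k\cdot\partial\Phi-\frac{H^2}{24f^3}&=0,\label{pP}
\end{align}
where
\begin{align}
A^{(0)}_{\mu\nu}&=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi,\\
A^{(1)}_{\mu\nu}&=\frac n2\nabla_\mu k_\nu+k_\mu\partial_\nu\Phi+k_\nu\partial_\mu\Phi+\Big(\frac12\nabla\cdot k-k\cdot\partial\Phi\Big)g_{\mu\nu},\\
A^{(2)}_{\mu\nu}&=3n\,k_\mu k_\nu-(n-2)\,k^2g_{\mu\nu}-H^2_{\mu\nu}.
\end{align}
The constant $T$ enters only through the explicit powers of $1/f$.

We will also need the Einstein frame version of the universal metric, $\hat g=e^{-4\Phi/n}g$. From (\ref{c1}) and (\ref{c2}),
\begin{equation}\label{frame}
A^{(0)}_{\mu\nu}=\hat R_{\mu\nu}-\frac4n\partial_\mu\Phi\,\partial_\nu\Phi-\frac2n\,\hat g_{\mu\nu}\hat\Box\Phi,
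\qquad
\Box\Phi-2(\partial\Phi)^2=e^{-4\Phi/n}\,\hat\Box\Phi .
\end{equation}

\subsection{The case of three different tensions}

Suppose that the equations hold for three different values of $T$ and that $\tau$ is not constant. We work first on the open set $\mathcal U$ where $k\neq0$. On a dense subset of $\mathcal U$ the three numbers $1/f_i$ are finite and different. Equations (\ref{pG}) and (\ref{pB}) are polynomials in $1/f$ of degree at most two, so their coefficients vanish there. By continuity they vanish on all of $\mathcal U$. Since $n\neq4$,
\begin{equation}\label{coeff}
A^{(0)}=A^{(1)}=A^{(2)}=0,\qquad k^\mu H_{\mu\nu\rho}=0,\qquad \nabla^\mu(e^{-2\Phi}H_{\mu\nu\rho})=0 .
\end{equation}

Contracting $A^{(2)}_{\mu\nu}$ with $k^\mu$ gives $2(n+1)k^2k_\nu=0$. Therefore
\begin{equation}\label{null}
k^2=0,\qquad H^2_{\mu\nu}=3n\,k_\mu k_\nu,\qquad H^2=0 .
\end{equation}
In a null frame containing $k$, the condition $k^\mu H_{\mu\nu\rho}=0$ says that $H=k\wedge F+H_\perp$, where $F$ and $H_\perp$ have only transverse indices. The transverse metric is positive and $H^2=H_\perp^2$. Hence $H=k\wedge F$.

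Since $k$ is a null gradient, $k^\mu\nabla_\mu k_\nu=0$. Contracting $A^{(1)}_{\mu\nu}$ with $k^\mu$ then gives $\nabla\cdot k=0$, after which the trace of $A^{(1)}$ gives $k\cdot\partial\Phi=0$. By (\ref{c2}), what remains of $A^{(1)}=0$ is
\begin{equation}\label{par}
\hat\nabla_\mu k_\nu=\nabla_\mu k_\nu+\frac2n\big(k_\mu\partial_\nu\Phi+k_\nu\partial_\mu\Phi\big)=0 .
\end{equation}
A nonzero covector which is parallel along a path cannot vanish at its end point. So no path leaves $\mathcal U$, and $\mathcal U$ is the whole space time.

Finally, the last two terms of (\ref{pP}) have been shown to vanish. That equation is now linear in $1/f$, so $c=0$ and $\hat\Box\Phi=0$. Together with (\ref{frame}) we have obtained
\begin{gather}
k\neq0,\qquad k^2=0,\qquad \hat\nabla_\mu k_\nu=0,\qquad k\cdot\partial\Phi=0,\label{S1}\\
c=0,\qquad \hat R_{\mu\nu}=\frac4n\,\partial_\mu\Phi\,\partial_\nu\Phi,\qquad \hat\Box\Phi=0,\label{S2}\\
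H=k\wedge F,\quad k^\mu F_{\mu\nu}=0,\quad H^2_{\mu\nu}=3n\,k_\mu k_\nu,\quad \nabla^\mu(e^{-2\Phi}H_{\mu\nu\rho})=0,\label{S3}
\end{gather}
where the last line refers to $g$.

Conversely, assume (\ref{S1})--(\ref{S3}). The trace of (\ref{par}) gives $\nabla\cdot k=0$, so $A^{(1)}=0$. Equation (\ref{frame}) disposes of $A^{(0)}$ and of the $1/f$ term in (\ref{pP}). All other coefficients in (\ref{pG})--(\ref{pP}) vanish directly. We have proved the following.

\begin{result}\label{R1}
If the tension scalar is not constant, the following are equivalent:
\begin{enumerate}
\item[(i)] the one loop equations hold for three different values of $T$;
\item[(ii)] they hold for every real $T$;
\item[(iii)] conditions (\ref{S1})--(\ref{S3}) hold everywhere, with $k=d\tau$.
\end{enumerate}
In particular the dimension must be critical, and $H$ vanishes nowhere.
\end{result}

The case of constant $\tau$, with three nonzero tensions, is immediate. Equation (\ref{pG}) gives $A^{(0)}=0$ and $H^2_{\mu\nu}=0$. In an orthonormal frame, $H^2_{00}=0$ forces $H_{0ij}=0$, and then $H^2=0$ forces $H=0$. Equation (\ref{pP}) now shows that the solutions are exactly those of (\ref{S2}).

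\subsection{The general solution in coordinates}

By (\ref{S1}) we can use $u=\tau$ as a null coordinate. A metric for which $du$ is null and parallel has the local form \cite{Brinkmann,KT}
\begin{equation}\label{wave}
d\hat s^2=-2\,du\,dv+K(u,x)\,du^2+h_{ij}(u,x)\,dx^idx^j,\qquad i,j=1,\dots,n .
\end{equation}
The conditions $k\cdot\partial\Phi=0$ and $dH=0$ give
\begin{equation}
\Phi=\Phi(u,x),\qquad H=\tfrac12F_{ij}(u,x)\,du\wedge dx^i\wedge dx^j,\qquad \partial_{[l}F_{ij]}=0 .
\end{equation}
Let $D_i$ and $\Delta$ be the connection and Laplacian of $h$, and raise indices with $h$. Inserting the Ricci tensor of (\ref{wave}), the remaining conditions are
\begin{gather}
R_{ij}[h]=\frac4n\partial_i\Phi\,\partial_j\Phi,\qquad \Delta\Phi=0,\label{w1}\\
D^j(\partial_uh_{ij})-\partial_i(h^{jl}\partial_uh_{jl})=\frac8n\,\partial_u\Phi\,\partial_i\Phi,\label{w2}\\
\Delta K=-h^{ij}\partial_u^2h_{ij}+\frac12h^{ij}h^{lm}\partial_uh_{il}\,\partial_uh_{jm}-\frac8n(\partial_u\Phi)^2,\label{w3}\\
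D^i\big(e^{-8\Phi/n}F_{ij}\big)=0,\qquad F_{ij}F^{ij}=3n\,e^{8\Phi/n}.\label{w4}
\end{gather}

These equations have solutions with $\Phi=0$. Take $K=0$, any $u$ independent Ricci flat K\"ahler metric $h$, and $F$ equal to $\sqrt3$ times the K\"ahler form. A simpler solution in $D=26$ is
\begin{equation}\label{simple}
g_{\mu\nu}=\eta_{\mu\nu},\qquad e\phi=u,\qquad \Phi=0,\qquad H=6\,du\wedge dx^1\wedge dx^2 .
\end{equation}
Thus, of the two fields proposed in \cite{G}, the antisymmetric tensor is necessary and the dilaton is not.

\section{Backgrounds which are exact to all orders in the slope for all tensions}

\subsection{Flat wave fronts}

Set $h_{ij}=\delta_{ij}$. Then (\ref{w1}) says that $\Phi=\Phi(u)$, and (\ref{w2}) holds identically. On each wave front $F$ is closed and divergence free, so its components are harmonic. By (\ref{w4}),
\[
0=\tfrac12\Delta(F_{ij}F_{ij})=\partial_lF_{ij}\,\partial_lF_{ij},
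\]
so $F=F(u)$. All solutions with $h_{ij}=\delta_{ij}$ are therefore given by
\begin{equation}\label{family}
\Phi=\Phi(u),\qquad F_{ij}(u)F_{ij}(u)=3n\,e^{8\Phi/n},\qquad
K=-\frac4{n^2}(\partial_u\Phi)^2\,x^ix^i+K_0(u,x).
\end{equation}
Here $\Phi(u)$ and the direction of $F_{ij}(u)$ are arbitrary, and $K_0$ is any function harmonic in $x$.

\subsection{Absence of higher loop corrections}

For a given $T$ the string metric is $\pm a^2\hat g$, with $a^2=|u+T|\,e^{4\Phi/n}$. We make the usual change of coordinates for a rescaled wave (see for example \cite{Keane}),
\begin{equation}\label{coords}
dU=a^2du,\qquad y^i=a\,x^i,\qquad V=v+\frac{\partial_Ua}{2a}\,y^iy^i .
\end{equation}
It gives
\begin{equation}\label{pp}
a^2d\hat s^2=-2\,dU\,dV+W\,dU^2+dy^idy^i,\qquad W=\frac K{a^2}+\frac{\partial_U^2a}{a}\,y^iy^i .
\end{equation}
For every $T$, the quantities $\Phi$, $H_{Uij}=a^{-4}F_{ij}$ and $\Delta_yW$ depend on $U$ alone.

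We can now apply the argument of Horowitz and Steif \cite{waves}, which we spell out. In a covariant scheme the $L$ loop terms are sums of contracted products of $\nabla^jR_{\mu\nu\rho\lambda}$, $\nabla^jH$ and $\nabla^{j+1}\Phi$, with $j\geq0$. These factors have weights $j+2$, $j+1$ and $j+1$ respectively. Each product has total weight $2L$ and at most two free indices. The overall sign of the metric affects only the sign of each product.

In the metric (\ref{pp}),
\[
\nabla dU=0,\qquad \nabla dy^i=\tfrac12\,\partial_iW\,dU\otimes dU,\qquad R_{UiUj}=-\tfrac12\partial_i\partial_jW,
\]
and there are no other independent curvature components. All the factors are therefore built from $dU$ and $dy^i$. The form $dU$ is orthogonal to itself and to every $dy^i$, so in a nonzero product each $dU$ must carry a free index.

Each term of $\nabla^jH$ and of $\nabla^{j+1}\Phi$ contains exactly $j+1$ copies of $dU$. A nonzero product without curvature thus has weight at most two, which means $L=1$. Each term of $\nabla^jR_{\mu\nu\rho\lambda}$ contains at least two copies of $dU$. A nonzero product with curvature thus consists of the single factor $\nabla^{2L-2}R_{\mu\nu\rho\lambda}$. Its terms with exactly two copies of $dU$ have as coefficients the transverse derivatives of $W$ of order $2L$. All transverse indices must be contracted, so the product is proportional to $\Delta_y^LW$. This vanishes for $L\geq2$.

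\begin{result}\label{R2}
In the critical dimension, every background (\ref{family}) is conformally invariant to all orders of sigma model perturbation theory, simultaneously for all real $T$, wherever $\tau+T\neq0$.
\end{result}

\subsection{Comparison with the Schwarzschild and Kasner solutions}

With several tensions one cannot assume that a one loop solution can be corrected order by order, because the same correction must serve all the strings. Consider the constant tension solutions of \cite{G}, in which $g$ is Ricci flat, $\tau$ and $\Phi$ are constant and $H=0$. Allow corrections to all the fields in integer powers of $\alpha'$, and write $\Phi=\Phi_0+\alpha'\Phi_1+\dots$.

For the bosonic string, the two loop term which survives on this background adds $\frac{\alpha'}{16}R_{\mu\nu\rho\lambda}R^{\mu\nu\rho\lambda}$ to (\ref{bP}) \cite{twoloop}. At order $\alpha'$ that equation reads, in terms of the uncorrected $g$ and $f_i$,
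\begin{equation}
8f_i\,\Box\Phi_1=R_{\mu\nu\rho\lambda}R^{\mu\nu\rho\lambda}.
\end{equation}
If it holds for two different $f_i$, both sides vanish. The Schwarzschild and the curved Kasner solutions therefore have no such extension to two loops, even for two tensions.

\section{Target space scale invariance and its restoration when there are many tensions}

\subsection{Restrictions on bounces, braneworlds and infinite tension}

Consider any solution covered by Result \ref{R1}. Since $d\tau$ is null and nowhere zero, $\tau$ is strictly monotonic along every timelike curve. For the same reason $\tau$ is not constant on any spacelike or timelike hypersurface. The bounce, the Wesson wall and the spherical braneworld of \cite{G} all have level surfaces of these forbidden types. In the light like segment of \cite{brane}, a timelike curve runs from one surface of infinite positive tension to another, which contradicts monotonicity. None of these scenarios admits a third tension, whatever dilaton and flux are added.

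Next, evaluate (\ref{null}) with the string metric $G=fg$, along a geodesic of $G$ with affine parameter $\lambda$. We find
\begin{equation}\label{fluxlaw}
H^2_{\mu\nu}[G]\,\frac{dX^\mu}{d\lambda}\frac{dX^\nu}{d\lambda}=3n\Big(\frac{d\ln|f|}{d\lambda}\Big)^2 .
\end{equation}
If $|f|$ tends to zero or to infinity at a finite $\lambda$, the right side is unbounded. Some component of $H$ in a parallel propagated frame is then unbounded as well.

Finally, suppose that $f_1$ has no zero and that $\Phi$ is bounded above. We use null geodesics, in the spirit of \cite{KM}. Choose an inextendible null geodesic of $\hat g$ on which $\tau$ is not constant. By (\ref{par}), $\tau$ is an affine parameter on it. Follow it in the direction in which $|f_1|$ decreases, so that $\tau$ stays in a bounded interval. The same curve is a null geodesic of $g$ and of any nondegenerate $G^i$, with affine lengths
\[
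\int e^{4\Phi/n}\,|d\tau|\qquad\text{and}\qquad\int|f_i|\,e^{4\Phi/n}\,|d\tau| .
\]
Both are finite.

\begin{result}\label{R3}
Suppose that there are at least three tensions and that $\tau$ is not constant. Then $\tau$ is strictly monotonic along timelike curves. A geodesic of a string metric can reach zero or infinite tension at a finite affine parameter only at a singularity of the flux. If some tension has no zero and $e^\Phi$ is bounded, then $g$ and all the nondegenerate string metrics are null geodesically incomplete.
\end{result}

\subsection{An exact and complete solution from the broken to the restored phase}

Result \ref{R3} leaves room for a complete solution with positive tensions only if the coupling $e^\Phi$ is unbounded. Such a solution exists. In $D=26$ it is
\begin{equation}\label{example}
\begin{gathered}
ds^2=-2\,dx^+dx^-+dx^idx^i,\qquad e\phi=e^{x^+},\qquad \Phi=\Phi_0-6x^+,\\
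H=6\,e^{x^+}dx^+\wedge dx^1\wedge dx^2 ,
\end{gathered}
\end{equation}
where $ds^2$ is the universal metric. The only coefficients in (\ref{pG})--(\ref{pP}) which are not trivially zero are
\[
A^{(1)}_{++}=(12-12)\,e^{x^+}=0,\qquad A^{(2)}_{++}=(72-72)\,e^{2x^+}=0 .
\]

The string metric is the Minkowski metric times $a^2=T+e^{x^+}$. Apply (\ref{coords}) with $x^\pm$ in place of $u,v$ and with $K=0$. We obtain (\ref{pp}) with
\begin{equation}
U=Tx^++e^{x^+},\qquad
W=\frac{e^{x^+}\big(2T-e^{x^+}\big)}{4\,\big(T+e^{x^+}\big)^4}\,y^iy^i,\qquad
H_{U12}=\frac{6\,e^{x^+}}{\big(T+e^{x^+}\big)^2}.
\end{equation}
The argument of Section 4.2 applies, so this solution is exact in $\alpha'$.

For every $T>0$ the coordinate $U$ covers the real line. The curvature and flux components are bounded and tend to zero at both ends. Along a geodesic, $U$ is a linear function of the affine parameter, $y^i$ obeys a linear equation with smooth coefficients, and $V$ follows by integration. Every one of these string metrics is therefore geodesically complete.

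As $x^+\to-\infty$ the tensions approach the arbitrary positive constants $T_i$, and scale invariance is broken. As $x^+\to+\infty$ all tensions diverge, their ratios tend to one, and the $T_i$ become negligible. This is the restored phase in the sense of \cite{G}. It lies at infinite affine distance and at weak coupling. The early region is strongly coupled, as in the null linear dilaton background of \cite{CSV}, and by Result \ref{R3} an unbounded coupling cannot be avoided.

\section{The case of two tensions: uniqueness of the Milne type cosmology with dilaton and antisymmetric tensor}

With two tensions the coefficients in (\ref{pG}) need not vanish separately, and cosmological solutions exist. One might hope that flux would allow a bounce without the negative tension found in \cite{G}. We now examine this possibility.

Take $c=0$ and a connected region where $f_1f_2\neq0$ and $d\tau$ is timelike. We assume that the level surfaces of $\tau$ are compact without boundary, or else that $\Phi$ is constant on each of them. No symmetry is assumed for the metric or for $H$.

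\subsection{Comparing the equations of the two strings}

For $c=0$, equations (\ref{bG})--(\ref{bP}) are insensitive to the sign of the metric. We can therefore use the two Einstein frame metrics
\[
E=|f_2|\,\hat g,\qquad |f_1|\,\hat g=e^{-2s}E,\qquad e^{-2s}=|f_1/f_2| .
\]
Note that $ds$ is a nonzero multiple of $d\tau$. In this section contractions are taken with $E$. Put $Q_{\mu\nu}=\frac14e^{-8\Phi/n}H^2_{\mu\nu}$ and $q=\tr Q$. By (\ref{frame}), the equations of string 2 are
\begin{equation}\label{EF}
\begin{gathered}
R_{\mu\nu}=\frac4n\partial_\mu\Phi\,\partial_\nu\Phi+Q_{\mu\nu}-\frac{2q}{3n}E_{\mu\nu},\\
\Box\Phi=-\frac q3,\qquad \nabla^\mu\big(e^{-8\Phi/n}H_{\mu\nu\rho}\big)=0 .
\end{gathered}
\end{equation}
We subtract these from the equations of string 1, using (\ref{c1})--(\ref{c3}). With $m=e^{4s}-1$ the result is
\begin{gather}
\partial^\mu s\,H_{\mu\nu\rho}=0,\qquad n\,\partial s\cdot\partial\Phi=\frac{mq}3,\label{d1}\\
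n\big(\nabla_\mu\nabla_\nu s+\partial_\mu s\,\partial_\nu s\big)+\Sigma\,E_{\mu\nu}=m\,Q_{\mu\nu},\qquad
\Sigma=\Box s-n(\partial s)^2+\frac{2mq}{3n}.\label{d2}
\end{gather}

Contracting (\ref{d2}) with $\partial^\mu s$ shows that $(\partial s)^2$ is locally a function of $s$. So there are local coordinates in which
\[
E=-dt^2+h_{ij}(t,x)\,dx^idx^j,\qquad s=s(t),
\]
where now $i,j=1,\dots,N$ and $N=n+1$. By (\ref{d1}) and $dH=0$, the form $H$ is purely spatial and independent of $t$. Hence $Q$ is a nonnegative spatial tensor, and $q=0$ only where $H=0$.

Let a prime denote $\partial_t$, and define
\[
p=s'\neq0,\qquad \Theta=\tfrac12h^{-1}h',\qquad \theta=\tr\Theta,\qquad \nu=-\frac{mq}{np}.
\]
Then (\ref{d1}) gives $\Phi'=\nu/3$, and $\Sigma=-p'-\theta p+np^2-\frac23p\nu$. The $tt$ and $ij$ components of (\ref{d2}) give
\[
N\frac{p'}p+\theta+\frac23\nu=0,\qquad \Theta=\Big(\frac{p'}p+p\Big)\mathbf 1-\frac m{np}\,Q .
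\]
Combining the first equation with the trace of the second, we find
\begin{equation}\label{kin}
\frac{p'}p=-\frac p2-\frac{5\nu}{6N},\qquad
\theta=\frac{Np}2+\frac\nu6,\qquad
\Theta=\Big(\frac p2-\frac{5\nu}{6N}\Big)\mathbf 1-\frac m{np}\,Q .
\end{equation}
It follows that $\nu$ and $\theta$ depend only on $t$. So does $q$, since $m$ vanishes for at most one value of $t$.

The dilaton equation in (\ref{EF}) reads $3\Delta_h\Phi=\nu'+\theta\nu-q$. Thus $\Delta_h\Phi$ is locally constant on each level surface. Under either of our assumptions it vanishes, and $\Phi$ is locally constant on the surface. We conclude that
\begin{equation}\label{dil}
\nu'+\theta\nu=q .
\end{equation}

\subsection{The flux must vanish}

Suppose that $H\neq0$ somewhere. Then there is an interval of $t$ on which $q$, $m$ and $\nu$ are all nonzero. Fix a spatial point and put $P=Q/q$. This matrix is nonnegative with unit trace, so
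\begin{equation}\label{Pb}
1/N\leq\tr P^2\leq1 .
\end{equation}
The last term of $\Theta$ in (\ref{kin}) equals $\nu P$. Differentiating the definition of $q$, with $H$ independent of $t$, gives
\begin{equation}\label{qp}
\frac{q'}q=-\frac8n\Phi'-6\tr(\Theta P)=-3p+\Big(\frac5N-\frac8{3n}-6\tr P^2\Big)\nu .
\end{equation}

We use $z=\int\nu\,dt$ as the independent variable and denote $d/dz$ by a dot. Define
\[
\eta=\dot s=\frac p\nu=-\frac{np^2}{mq},\qquad \xi=\eta\coth2s,
\]
and note that $\coth2s=1+2/m$. We compute $\dot\eta/\eta$ in two ways. From $\eta=p/\nu$, (\ref{kin}) and (\ref{dil}),
\[
\frac{\dot\eta}\eta=\frac n2\,\xi+\beta,\qquad \beta=\frac{n-4}{6N}.
\]
From $\eta=-np^2/(mq)$, (\ref{kin}) and (\ref{qp}),
\[
\frac{\dot\eta}\eta=-2\xi+\rho,\qquad \rho=6\tr P^2+\frac8{3n}-\frac{20}{3N}.
\]
Solving these two relations and using (\ref{Pb}), we obtain
\begin{equation}\label{grow}
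\xi=\frac{2(\rho-\beta)}{n+4},\qquad \dot\eta=\chi\,\eta,\qquad
\chi=\frac{n\rho+4\beta}{n+4}\;\geq\;\frac{8n}{3N(n+4)}>0 .
\end{equation}
On the other hand, the definition of $\xi$ implies
\begin{equation}\label{ident}
\xi^2>\eta^2,\qquad \dot\xi=\chi\,\xi-2(\xi^2-\eta^2).
\end{equation}
So $|\eta|$ grows exponentially while staying below the bounded quantity $|\xi|$. This is not yet a contradiction, because the space time might cover only a finite range of $z$. We remove this possibility by continuing the ordinary differential equations at the chosen point.

The matrix $P$ is a rational function of $h$ and of the fixed three form $H$, and it is unchanged when $h$ is rescaled. After a rescaling of $h$ which removes the multiple of the identity in (\ref{kin}), the equation for $h$ becomes autonomous:
\begin{equation}\label{flow}
\dot{\tilde h}=2\,\tilde h\,P(\tilde h).
\end{equation}
Since $0\leq P\leq1$, its solution obeys $\tilde h(z_0)\leq\tilde h(z)\leq e^{2(z-z_0)}\tilde h(z_0)$. It therefore exists, is positive definite and is real analytic for all $z\geq z_0$.

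Use this solution to define $\rho$ for all $z\geq z_0$, and then define $\xi$, $\chi$ and $\eta$ by (\ref{grow}). These functions are analytic and agree with the original ones near $z_0$. The differential identity in (\ref{ident}) consequently holds for all $z\geq z_0$. It implies
\[
\frac d{dz}(\xi^2-\eta^2)=(2\chi-4\xi)(\xi^2-\eta^2),
\]
so the inequality $\xi^2>\eta^2$ also persists. But (\ref{Pb}) still holds, so $\xi$ is bounded while $|\eta|\to\infty$. This contradiction proves that $H=0$.

\subsection{The universal metric and its bounce}

With $H=0$ we have $\nu=0$, so $\Phi$ is constant. After a choice of the origin and direction of $t$, equations (\ref{kin}) give $p=2/t$ and $h=t^2\bar h$, with $\bar h$ independent of $t$. By (\ref{EF}), $E$ is Ricci flat, which is equivalent to $R_{ij}[\bar h]=-n\,\bar h_{ij}$. Also $e^{-2s}$ is proportional to $t^{-4}$. Hence, for a constant $\sigma\neq0$,
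\begin{equation}\label{milne}
\frac{e\phi+T_1}{e\phi+T_2}=\frac\sigma{t^4},\qquad
g_{\mu\nu}dx^\mu dx^\nu=\left|\frac{1-\sigma t^{-4}}{T_2-T_1}\right|\big(-dt^2+t^2\,\bar h_{ij}dx^idx^j\big),
\end{equation}
where the constant dilaton factor has been absorbed by rescaling $t$. Conversely, (\ref{milne}) is a solution for every such $\bar h$, since $t\to\sqrt{|\sigma|}/t$ maps one Ricci flat string metric to plus or minus the other.

The squared scale factor in (\ref{milne}) is proportional to $|t^2-\sigma t^{-2}|$. It is stationary only at $t^4=-\sigma$, which requires $\sigma<0$.

\begin{result}\label{R4}
Consider a one loop solution for two different nonvanishing tensions, with $c=0$ and $d\tau$ timelike. Suppose that the level surfaces of $\tau$ are compact without boundary, or that the dilaton is constant on each of them. Then $H=0$, the dilaton is constant, and the solution is locally (\ref{milne}) with $R_{ij}[\bar h]=-(D-2)\bar h_{ij}$. The universal metric can bounce only if the two tensions have opposite signs.
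\end{result}

When $\bar h$ is hyperbolic space, this is the cosmology of \cite{G}.

\section{Review of the results and remaining questions}

The higher multistring problem posed in \cite{G} has a complete answer at one loop. Three tensions are as restrictive as infinitely many, and a varying tension scalar must be the phase of a wave which carries flux of a definite strength. The number three cannot be lowered, as (\ref{milne}) shows. The waves (\ref{family}) receive no corrections in the slope. Among them, (\ref{example}) realizes both the breaking and the restoration of scale invariance, with positive tensions and complete string metrics. For applications with many kinds of strings, such as \cite{dark}, Result \ref{R1} means that a homogeneous time dependent tension needs ingredients beyond (\ref{bG})--(\ref{bP}).

All our statements use the prescription of \cite{G}, with one dilaton and one antisymmetric tensor for all strings. They hold at tree level in the string coupling and without matter sources. Results \ref{R1}, \ref{R3} and \ref{R4} concern the one loop equations, while Result \ref{R2} holds to all orders in $\alpha'$. For exactly two tensions we have not classified the solutions with flux when $d\tau$ is spacelike or null, or when the dilaton varies along noncompact spatial slices.

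\end{document}
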